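# Hard Lefschetz weighted projective spaces and their crepant resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the weighted projective spaces that satisfy the hard Lefschetz condition, the hypothesis of the Bryan–Graber conjecture. Their weights are at most 6 and form five families, which contain the marks of all extended Dynkin diagrams. We also classify the hard Lefschetz toric orbifolds of Picard number one that have a crepant resolution, and the crepant $\mathbb C^\star$ wall-crossings between hard Lefschetz orbifolds.

## 1. Introduction

Let $\mathcal X$ be a Gorenstein orbifold with coarse moduli space $X$, and let $Z\to X$ be a crepant resolution. Ruan's conjecture [Ru] compares the Chen–Ruan cohomology ring of $\mathcal X$ with the quantum corrected cohomology ring of $Z$. Bryan and Graber [BG] predict that the genus zero potentials agree after a linear change of variables and an analytic continuation. They assume the *hard Lefschetz condition* of Fernandez [Fe]: every element of an isotropy group has the same age as its inverse.

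Weighted projective spaces have served as test cases on both sides of this condition:

- Boissière, Mann and Perroni [BMP] compare the two rings for $\mathbb P(1,1,2,2)$, where the condition holds, and for $\mathbb P(1,3,4,4)$, where it fails.
- Coates, Iritani and Tseng [CIT] exhibit the difference between $\mathbb P(1,1,2)$ and $\mathbb P(1,1,1,3)$.
- Stapledon [St] and Douai [Do] give combinatorial criteria in the toric case. Douai studies examples and relates the condition to a conjecture of Katzarkov, Kontsevich and Pantev on the mirror.

Our main result is the complete list of hard Lefschetz weighted projective spaces (Theorem 3.1). In particular, their weights are bounded independently of the dimension.

We then find all toric orbifolds of Picard number one that satisfy the hypotheses of the Bryan–Graber conjecture (Theorem 3.2). Among singular weighted projective spaces, these are only $\mathbb P(1,2,3)$ and $\mathbb P(1,1,2,\dots,2)$. Allowing weights of both signs gives the classification of wall-crossings (Theorem 3.3).

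These results determine where the conjecture applies. They do not prove new cases of it or of Ruan's conjecture. For non-abelian isotropy groups we obtain only a necessary condition for the existence of a crepant resolution (Proposition 4.3).

The starting point, Lemma 4.1, is not new. It is the terminal lemma of Morrison–Stevens and Reid [MS, Re], in the form without coprimality assumptions found in [Ce]. The appearance of the Dynkin diagrams is related to Looijenga's weighted projective spaces [Lo], and to the symmetry of coroot integers studied by Borel, Friedman and Morgan [BFM].

Section 2 fixes the notation and Section 3 states the results. Section 4 treats isotropy groups. The classifications are proved in Sections 5 and 6.

## 2. Weighted projective spaces

An *orbifold* is a smooth complex Deligne–Mumford stack with trivial generic stabilizer. Suppose that a linear map $g$ of finite order has eigenvalues $\exp(2\pi\mathrm i a_j)$ with $0\le a_j<1$. Its *age* is $\sum_j a_j$, and $g$ is *junior* if its age is 1. Writing $\operatorname{codim} g$ for the codimension of its fixed space, we have

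$$\operatorname{age}(g)+\operatorname{age}(g^{-1})=\operatorname{codim} g. \tag{2.1}$$

The age of an element of an isotropy group is computed on the tangent space. An orbifold is *Gorenstein* if all its ages are integers. A smooth Deligne–Mumford stack is *hard Lefschetz* if $\operatorname{age}(g)=\operatorname{age}(g^{-1})$ for every $g$ in every isotropy group.

Let $\mathbb C^\star$ act on $\mathbb C^{n+1}$ with nonzero weights $w=(w_0,\dots,w_n)$. Let $U_+$, respectively $U_-$, be the open set where some coordinate of positive, respectively negative, weight is nonzero. Put

$$\mathcal X_\pm(w)=[U_\pm/\mathbb C^\star].$$

When all weights are positive, $\mathcal X_+(w)$ is the weighted projective space $\mathbb P(w)$. It is an orbifold if and only if $\gcd(w)=1$. In that case it is Gorenstein if and only if each $w_i$ divides $\sum_j w_j$ [BMP, Section 2].

Exponents denote repeated weights, so that $(1^2,2^3)=(1,1,2,2,2)$.

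## 3. The main results

**Theorem 3.1.** *Let $w$ be a sequence of positive integers with $\gcd(w)=1$. Then $\mathbb P(w)$ is hard Lefschetz if and only if, up to order, $w$ appears in the following table. The last column says exactly when $\mathbb P(w)$ is also Gorenstein.*

| weights | range | Gorenstein |
|---|---|---|
| $(1^a,2^b)$ | $a\ge1,\ b\ge0$ | $a$ even or $b=0$ |
| $(1^a,2^a,3^b)$ | $a,b\ge1$ | $a+b$ even |
| $(1^a,2^{a+b},3^a,4^b)$ | $a,b\ge1$ | $a+b$ even |
| $(1^{2b},2^{3b},3^{3b},4^{2b},5^b)$ | $b\ge1$ | $b$ even |
| $(1^b,2^{2b},3^{2b},4^{2b},5^b,6^b)$ | $b\ge1$ | $b$ even |

For the second result, let $\mathcal B$ be a partition of $\{0,\dots,n\}$ whose blocks are singletons or have even cardinality. Put $k_B=1$ for a singleton and $k_B=2$ otherwise. Define

$$L=\bigoplus_{B\in\mathcal B}\Big\{x\in\tfrac1{k_B}\mathbb Z^B\ \Big|\ \sum_{i\in B}x_i\in\mathbb Z\Big\},\qquad u=\sum_{B\in\mathcal B}\tfrac1{k_B}\sum_{i\in B}e_i\in L. \tag{3.1}$$

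Let $\mathcal X_{\mathcal B}$ be the toric orbifold with lattice $L/\mathbb Zu$ whose cones are spanned by the images of the proper subsets of $\{e_0,\dots,e_n\}$.

**Theorem 3.2.** *Let $\mathcal X$ be a projective Gorenstein toric orbifold of Picard number one and dimension $n\ge3$. The following are equivalent:*

1. *$\mathcal X$ is hard Lefschetz and its coarse space has a crepant resolution;*
2. *$\mathcal X\cong\mathcal X_{\mathcal B}$ for some $\mathcal B$.*

*In this case there is a projective toric crepant resolution.*

*In arbitrary dimension, the Gorenstein weighted projective spaces satisfying (1) are $\mathbb P^n$, $\mathbb P(1,1,2,\dots,2)$ and $\mathbb P(1,2,3)$.*

**Theorem 3.3.** *Let $w$ be a sequence of nonzero integers with sum zero. Both $\mathcal X_+(w)$ and $\mathcal X_-(w)$ are hard Lefschetz if and only if, up to order and an overall sign, one of the following holds:*

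1. *$w$ is a union of pairs $(d,-d)$;*
2. *for some $a,b,c\ge1$, the sequence $w$ is the union of $c$ copies of $(a,b,-a-b)$ and of any number of pairs $(d,-d)$, where each $d$ divides $a$, $b$ or $a+b$.*

**Remark 3.4.** The marks of the extended Dynkin diagrams occur in Theorem 3.1 as follows:

- types $A,B,C,D$ lie in the first row;
- $G_2$ and $E_6$ lie in the second row, with $(a,b)=(1,1)$ and $(3,1)$;
- $F_4$ and $E_7$ lie in the third row, with $(a,b)=(1,1)$ and $(2,1)$;
- $E_8$ is the case $b=1$ of the last row.

The fourth row, which begins with $\mathbb P(1,1,2,2,2,3,3,3,4,4,5)$, contains no such diagram.

The proofs follow three steps.

1. Translate the hard Lefschetz condition into self-duality of the isotropy representations.
2. For a quotient by $\mathbb C^\star$, this says that the weights are symmetric modulo each weight. Solve the conditions given by the three largest distinct weights.
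3. When a crepant resolution exists, use that the isotropy groups are generated by junior elements.

**Example 3.5.** The weights $(1,3,4,4)$ reduce to $(1,-1,0,0)$ modulo 4, which is symmetric. They reduce to $(1,0,1,1)$ modulo 3, which is not. So the condition holds along the transversal $A_3$ singularity of $\mathbb P(1,3,4,4)$ and fails at the isolated singular point.

Of the fourteen Gorenstein weighted projective threefolds listed in [BMP], only $\mathbb P^3$ and $\mathbb P(1,1,2,2)$ are hard Lefschetz.

## 4. Isotropy groups

**Lemma 4.1.** *Let $V$ be a complex representation of a finite group $G$. Then $\operatorname{age}(g)=\operatorname{age}(g^{-1})$ for all $g\in G$ if and only if $V\cong V^*$.*

*Proof.* If $V\cong V^*$, then $g$ and $g^{-1}$ have the same eigenvalues, hence the same age.

For the converse it suffices to show that $\operatorname{tr}(g)$ is real for all $g$. We argue by induction on the order $r$ of $g$, the case $r\le2$ being clear. Put

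$$s(k)=\operatorname{Im}\operatorname{tr}(g^k)=\sum_j\sin(2\pi k a_j).$$

For every real $x$, the fractional parts satisfy

$$\{x\}-\{-x\}=-\frac2\pi\sum_{\ell\ge1}\frac{\sin(2\pi\ell x)}{\ell}.$$

The hypothesis applied to $g^k$ therefore gives

$$\sum_{\ell\ge1}\frac{s(k\ell)}{\ell}=0\qquad\text{for all }k. \tag{4.1}$$

The function $s$ is odd and $r$-periodic. By induction it vanishes at the integers not prime to $r$. Hence $s=\sum_\chi c_\chi\chi$, where $\chi$ runs over the odd Dirichlet characters modulo $r$. Equation (4.1) becomes

$$\sum_\chi c_\chi L(1,\chi)\chi(k)=0\qquad\text{for all }k.$$

The characters are linearly independent, and $L(1,\chi)\ne0$ by Dirichlet's theorem. Thus $s=0$. ∎

We also need a theorem of Yamagishi [Ya], which extends a result of Verbitsky in the symplectic case. We recall an argument that applies locally on an orbifold.

**Lemma 4.2.** *If the coarse space of a Gorenstein orbifold has a crepant resolution, then every isotropy group is generated by junior elements.*

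*Proof.* Take a chart $U/G$, where $U$ is an invariant ball in the tangent representation $V$. Let $Z_U\to U/G$ be the restriction of the resolution.

Since $G$ contains no reflections, the smooth locus of $U/G$ has fundamental group $G$. By crepancy, the resolution is an isomorphism over this locus. Resolving quotient singularities does not change the fundamental group [Ko, Theorem 7.8], so $Z_U$ is simply connected. Therefore $G$ is generated by the conjugates of small loops around the exceptional divisors.

Each such loop generates the ramification group of a crepant divisor over $V/G$. By Ito and Reid [IR], these ramification groups are generated by junior elements. ∎

Write $A_{k-1}\subset \mathrm{SL}_2$ for the group generated by $\operatorname{diag}(\zeta,\zeta^{-1})$, where $\zeta$ has order $k$. Write $\Delta_m\subset\mathrm{SL}_m$ for the group of diagonal matrices with entries $\pm1$ and determinant 1. Thus $\Delta_1$ is trivial and $\Delta_2=A_1$.

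**Proposition 4.3.** *Let $G\subset\mathrm{SL}(V)$ be an isotropy group of a hard Lefschetz Gorenstein orbifold whose coarse space has a crepant resolution.*

1. *The group $G$ is generated by elements of codimension two.*
2. *There are decompositions $V=V_1\oplus V_2$ and $G=G_1\times G_2$, with $G_1\subset\mathrm{Sp}(V_1)$ and $G_2\subset\mathrm{SO}(V_2)$.*
3. *If $G$ is diagonal, it is a product of groups $A_{k-1}$ with $k\ge3$ and groups $\Delta_m$, acting on disjoint sets of coordinates.*

*Proof.* (1) By (2.1) and the hard Lefschetz condition, junior elements have codimension two. Apply Lemma 4.2.

(2) By Lemma 4.1, $V$ is self-dual. Let $V_1$ be the sum of its isotypic components of quaternionic type, and let $V_2$ be the sum of the others. Then $V_1$ has an invariant symplectic form. The representation $V_2$ is a sum of irreducibles of real type and of pairs $W\oplus W^*$, so it has an invariant nondegenerate symmetric form.

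Every element of $G$ has even codimension in $V_1$. An element of codimension two therefore acts trivially on $V_1$ or on $V_2$. The product decomposition now follows from (1).

(3) Let $\chi_i$ be the character of the $i$-th coordinate. An element of codimension two acts by $\zeta$ and $\zeta^{-1}$ on two coordinates $i,j$, and trivially on the rest.

Suppose that $\zeta^2\ne1$. By self-duality, $\chi_i^{-1}$ is the character of some coordinate. Evaluating on this element shows that the coordinate is $j$. Hence any element that moves one of $i,j$ moves both. By (1), these two coordinates split off, with a factor $A_{k-1}$ for some $k\ge3$.

The remaining generators change the signs of two coordinates. View them as the edges of a graph on the remaining coordinates. The edges of a connected component with $m$ vertices generate $\Delta_m$. ∎

## 5. Proof of Theorems 3.1 and 3.3

### 5.1. Balanced functions

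Let $m:\mathbb Z_{>0}\to\mathbb Z$ have finite support. We say that $m$ is *balanced at $d$* if

$$\sum_{k\equiv r\ (\mathrm{mod}\ d)}m(k)=\sum_{k\equiv-r\ (\mathrm{mod}\ d)}m(k)\qquad\text{for all }r.$$

This is automatic for $d\le2$. To a sequence $w$ of nonzero weights we attach the function

$$m_w(k)=\#\{i\mid w_i=k\}-\#\{i\mid w_i=-k\}.$$

**Lemma 5.1.** *The stack $\mathcal X_+(w)$ is hard Lefschetz if and only if $m_w$ is balanced at every positive weight. The same holds for $\mathcal X_-(w)$ and the absolute values of the negative weights.*

*Proof.* For each positive weight $d$, the group $\mu_d$ is the isotropy group of a coordinate point of $\mathcal X_+(w)$. Every other isotropy group is contained in one of these.

As a representation of the isotropy group, $\mathbb C^{n+1}$ is the sum of the tangent space and a trivial line. By Lemma 4.1, the hard Lefschetz condition says that $\mathbb C^{n+1}$ is a self-dual representation of each such $\mu_d$. This means that $m_w$ is balanced at $d$. The case of $\mathcal X_-(w)$ is identical. ∎

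Let $[k]$ denote the indicator function of $\{k\}$.

**Proposition 5.2.** *Let $m\neq0$ be balanced at every element of its support, and assume that the support has greatest common divisor 1. Let $N$ be its largest element. Then either*

$$m=c\,([a]+[b]-[a+b])$$

*for some positive integers $a,b$ and some integer $c$, or $N\le6$ and $(m(1),\dots,m(N))$ has one of the forms*

$$(\beta),\quad(\alpha,\beta),\quad(\alpha,\alpha,\beta),\quad(\alpha,\alpha+\beta,\alpha,\beta),\quad\beta\,(2,3,3,2,1),\quad\beta\,(1,2,2,2,1,1). \tag{5.1}$$

*Conversely, each function in (5.1) is balanced at every $d\le N$.*

*Proof.* Assume $N\ge3$, since otherwise there is nothing to prove. Let $a$ be the smallest element of the support, and put $\alpha=m(a)$ and $\beta=m(N)$. The assumption on the greatest common divisor gives $a<N$.

(1) *Balance at $N$.* This gives

$$m(k)=m(N-k)\qquad(0<k<N). \tag{5.2}$$

So $N-a$ is the second largest element of the support, and $a\le N/2$. If $a=N/2$, the support is $\{a,2a\}$, which forces $N=2$. Hence $a<N/2$.

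(2) *Balance at $N-a$.* The only element of the support larger than $N-a$ is $N$, and $N\equiv a$ modulo $N-a$. For $0<k<N-a$ we therefore have

$$m(k)+\beta\,\delta_{k,a}=m(N-a-k)+\beta\,\delta_{k,N-2a}.$$

By (5.2) this reads

$$m(k+a)=m(k)+\beta\,(\delta_{k,a}-\delta_{k,N-2a})\qquad(0<k<N-a). \tag{5.3}$$

Since $m(k)=0$ for $0<k<a$, this recursion determines $m$ from $\alpha$ and $\beta$.

Suppose that $a$ does not divide $N$. Among the integers below $N$ that are not multiples of $a$, the recursion shows that $m$ vanishes, except for $m(N-a)=-\beta$. By (5.2) we get $\alpha=-\beta$. At the multiples $2a,3a,\dots$ below $N$, the function $m$ then takes the value $\alpha+\beta=0$. Thus

$$m=\alpha\,([a]+[N-a]-[N]),$$

which is the first alternative.

Suppose now that $a$ divides $N$. By (5.3) the support consists of multiples of $a$, so $a=1$. For $N=3$ we obtain $(\alpha,\alpha,\beta)$. For $N\ge4$ we obtain

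$$m(1)=m(N-1)=\alpha,\qquad m(2)=\dots=m(N-2)=\alpha+\beta.$$

This settles $N=4$. If $\alpha+\beta=0$, we are again in the first alternative. We may therefore assume that $N\ge5$ and that $N-2$ lies in the support.

(3) *Balance at $d=N-2$.* The sums of $m$ over the residue classes $1,2,3,\dots,d-1$ are

$$2\alpha,\quad\alpha+2\beta,\quad\alpha+\beta,\quad\dots,\quad\alpha+\beta,$$

and this sequence must be palindromic.

- If $N=5$, then $2\alpha=\alpha+2\beta$. So $\alpha=2\beta$, which is the fifth form in (5.1).
- If $N=6$, then $2\alpha=\alpha+\beta$. So $\alpha=\beta$, which is the sixth form.
- If $N\ge7$, the classes $2$ and $d-2\ge3$ give $\alpha+2\beta=\alpha+\beta$. This contradicts $\beta\ne0$.

(4) *The converse.* For a function supported in $\{1,\dots,6\}$, the balance conditions are:

$$\begin{aligned}
d=3:&\quad m(1)+m(4)=m(2)+m(5);\\
d=4:&\quad m(1)+m(5)=m(3);\\
d=5:&\quad m(1)+m(6)=m(4),\quad m(2)=m(3);\\
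d=6:&\quad m(1)=m(5),\quad m(2)=m(4).
\end{aligned}$$

Each function in (5.1) satisfies those with $d\le N$. ∎

### 5.2. Proof of Theorem 3.1

Here $m_w\ge0$, and its support is the set of weights. The first alternative of Proposition 5.2 takes values of both signs, so it cannot occur. By Lemma 5.1, the hard Lefschetz weight sequences are exactly those whose multiplicities appear in (5.1).

We have $m_w(1)\ge1$ in all cases. For $N\le2$ this follows from $\gcd(w)=1$, and for $N\ge3$ it was shown in the proof of Proposition 5.2. This gives the first two columns of the table.

In the five rows, the sums of the weights are

$$a+2b,\qquad3(a+b),\qquad6(a+b),\qquad30b,\qquad30b.$$

The least common multiples of the weights are $2$ (or $1$ if $b=0$), $6$, $12$, $60$ and $60$. The divisibility criterion of Section 2 gives the last column. ∎

### 5.3. Proof of Theorem 3.3

By Lemma 5.1, both sides are hard Lefschetz if and only if $m_w$ is balanced at every $|w_i|$. If $m_w=0$, this holds and we are in case (1).

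Suppose that $m_w\ne0$ and that both sides are hard Lefschetz. Dividing the support by its greatest common divisor preserves the balance conditions on the support, so Proposition 5.2 applies. Since $\sum_i w_i=0$, we also have $\sum_k k\,m_w(k)=0$. For the six forms in (5.1), this sum equals

$$\beta,\qquad\alpha+2\beta,\qquad3(\alpha+\beta),\qquad6(\alpha+\beta),\qquad30\beta,\qquad30\beta.$$

It vanishes only for multiples of $2[1]-[2]$, of $[1]+[2]-[3]$ and of $[1]+[3]-[4]$. In every case, therefore,

$$m_w=c\,([a]+[b]-[a+b]).$$

Changing the sign of $w$ if necessary, we may assume $c\geq1$. Then $w$ consists of $c$ copies of $(a,b,-a-b)$ and some pairs $(d,-d)$.

To finish both implications, it suffices to show that this function is balanced at $d$ if and only if $d$ divides $a$, $b$ or $a+b$.

If one of the residues $a,b,-a-b$ is zero modulo $d$, the other two are opposite, so the function is balanced at $d$.

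Conversely, suppose that these three residues form a multiset stable under negation. Then either two of them are opposite, or all three lie in $\{0,d/2\}$. Their sum is zero, so in both cases one of them is zero. ∎

## 6. Proof of Theorem 3.2

Let $\Lambda$ be the lattice of the fan of $\mathcal X$, and let $v_0,\dots,v_n$ be the generators of its rays. They are primitive, because a Gorenstein orbifold has no reflections. They satisfy one linear relation up to scale, and its coefficients are positive.

For a proper subset $I\subset\{0,\dots,n\}$, put

$$L_I=\Big\{x\in\mathbb Q^I\ \Big|\ \sum_{i\in I}x_iv_i\in\Lambda\Big\},\qquad G_I=L_I/\mathbb Z^I.$$

The diagonal group $G_I$ is the isotropy group of the corresponding torus orbit. If $I\subset J$, then $G_I$ consists of the elements of $G_J$ that move only coordinates in $I$.

Write $\hat\imath$ for the complement of $\{i\}$. The map $\pi(x)=\sum_j x_jv_j$ identifies each $L_{\hat\imath}$ with $\Lambda$.

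**(1) implies (2).** The group $G_{\{i,j\}}$ is a diagonal subgroup of $\mathrm{SL}_2$, hence cyclic. Let $k_{ij}$ be its order, and join $i$ to $j$ when $k_{ij}>1$.

Since $n\ge3$, any three indices lie in a common cone. By Proposition 4.3(3), if $j$ is joined to two distinct indices $i$ and $l$, then

$$k_{ij}=k_{jl}=k_{il}=2.$$

Each connected component $B$ of the graph is therefore of one of three kinds:

- a single vertex, for which we put $k_B=1$;
- a complete graph with all $k_{ij}=2$, for which we put $k_B=2$;
- a single edge with $k_{ij}\ge3$, for which we put $k_B=k_{ij}$.

Define $L$ by the formula in (3.1), using these blocks and these integers $k_B$. It is generated by the lattices $L_{\{i,j\}}$, so $\pi$ maps $L$ into $\Lambda$.

By Proposition 4.3(1), $L_{\hat\imath}$ is generated by the $L_{\{j,l\}}$ with $j,l\ne i$. Inspecting the three kinds of blocks gives

$$L_{\hat\imath}=L\cap\{x_i=0\}.$$

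Let $u$ be the generator of $\ker(\pi|_L)$ with positive coordinates. Since $\pi$ maps $L_{\hat\imath}$ isomorphically onto $\Lambda$, we have

$$L=\big(L\cap\{x_i=0\}\big)\oplus\mathbb Zu\qquad\text{for every }i. \tag{6.1}$$

Thus $u_i$ generates the image of $L$ under the $i$-th coordinate. For $i\in B$ this image is $\frac1{k_B}\mathbb Z$, so $u_i=1/k_B$.

Finally, $u\in L$ forces $k_B$ to divide $|B|$. This excludes blocks of the third kind, and it shows that blocks of the second kind have even cardinality. Since $\Lambda=L/\mathbb Zu$, we conclude that $\mathcal X\cong\mathcal X_{\mathcal B}$.

**(2) implies (1).** For $\mathcal X_{\mathcal B}$, the coordinate $u_i$ generates the $i$-th projection of $L$. Hence (6.1) holds, and

$$G_{\hat\imath}=\prod_{B\in\mathcal B}\Delta_{|B\smallsetminus\{i\}|},$$

where an empty factor is omitted. These groups consist of matrices of determinant 1 whose square is the identity. So $\mathcal X_{\mathcal B}$ is Gorenstein and hard Lefschetz.

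For a block $B$ with $k_B=2$, consider the simplex with vertices $e_i$, $i\in B$. In the lattice $L$ it is twice a unimodular simplex. Every dilate of a unimodular simplex has a regular unimodular triangulation [KKMS, Chapter III]. Choose one for each such block, together with heights that induce it.

The lattice of each maximal cone is a direct sum over the blocks. The joins of the induced triangulations of faces therefore subdivide this cone into smooth cones. All new rays are generated by points whose coordinates sum to 1, so the subdivision is crepant.

These subdivisions agree on common faces. The chosen heights define a support function that is strictly convex for the subdivision of each maximal cone. We obtain a projective toric crepant resolution.

**Weighted projective spaces.** The orbifold $\mathcal X_{\mathcal B}$ is a weighted projective space exactly when the $v_i$ generate $\Lambda$, that is, when $L=\mathbb Z^{n+1}+\mathbb Zu$.

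The group $L/\mathbb Z^{n+1}$ has order $\prod_B2^{|B|-1}$, and the class of $u$ has order at most 2. So either all blocks are singletons, or one block has two elements and the others are singletons. These cases give $\mathbb P^n$ and $\mathbb P(1,1,2,\dots,2)$.

For $n\le2$, the Gorenstein weighted projective spaces are $\mathbb P^1$, $\mathbb P^2$, $\mathbb P(1,1,2)$ and $\mathbb P(1,2,3)$ [BMP, Section 2]. All four appear in Theorem 3.1, and their minimal resolutions are crepant. ∎
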